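\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title[Sharp regularity of Volterra--L\'evy local times]{Sharp regularity of local times and occupation measures of Volterra--L\'evy processes}
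\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the space-time regularity of the local time of an $(\alpha,\zeta)$-locally non-deterministic Volterra--L\'evy process in $\RR^d$. Harang and Ling proved that it belongs to $H^\kappa$ for $\kappa<\kappa_*=\frac{\alpha}{2\zeta}-\frac d2$ when $\zeta<\frac\alpha d$. Under the same hypothesis we show that it belongs to the endpoint space $B^{\kappa_*}_{p,\infty}$ for every $p\in[2,\infty)$, and to $\cC^{\kappa_*}$ up to the square root of a logarithm. We also find its modulus of continuity in time. Almost sure lower bounds show that these results, logarithms included, are optimal for fractional stable processes. The upper bounds hold for general adapted processes, and we give their counterparts for the occupation measure when $\zeta\ge\frac\alpha d$. We also extend Barlow's integral test for joint continuity beyond the Markov setting, and give an application to regularization of ODEs.
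\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The occupation measure of a measurable path $z:[0,T]\to\RR^d$ over $[s,t]$ is the image $\mu_{s,t}$ of Lebesgue measure on $[s,t]$ under $z$. Its density $L_{s,t}$, when there is one, is the local time; see \cite{GH} for a survey. Strongly oscillating paths tend to have smooth local times, and the averages $x\mapsto\int_s^tb(x+z_r)\dd r$ inherit this smoothness. This mechanism underlies the pathwise approach to regularization by noise \cite{CG,GG,HP}.

This article concerns the Volterra--L\'evy processes
\begin{equation}\label{eq:z}
z_t=\int_0^tk(t,u)\dd\scL_u,\qquad t\in[0,T],
\end{equation}
where $\scL$ is a L\'evy process with characteristic exponent $\psi$. Following Harang and Ling \cite{HL}, we call $z$ \emph{$(\alpha,\zeta)$-locally non-deterministic} (LND) if for some $c>0$
\begin{equation}\label{eq:LND}
\int_s^t\operatorname{Re}\psi(k(t,u)\xi)\dd u\ge c\,(t-s)^\zeta|\xi|^\alpha,\qquad 0\le s\le t\le T,\quad\xi\in\RR^d.
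\end{equation}
Put $\rho=\alpha/\zeta$ and $\kappa_*=(\rho-d)/2$. The main theorem of \cite{HL} says that if $\rho>d$, then for every $\kappa<\kappa_*$ the local time lies in $\cC^\gamma([0,T];H^\kappa)$ for some $\gamma>\frac12$. This does not settle the endpoint, the best $\gamma$, or the optimality of $\kappa_*$. Moreover, passing to H\"older spaces by Sobolev embedding costs $d/2$ derivatives, so that continuity of $L$ follows only when $\rho>2d$. We settle the three questions and show that the loss of $d/2$ derivatives does not occur.

Sharp results of this kind are classical for L\'evy processes on the line. The exact spatial modulus of the local time is due to Ray \cite{Ray} for Brownian motion and to Barlow \cite{Barlow} for stable processes. Endpoint results in $L^p$ were obtained by Boufoussi and Roynette \cite{BR} and by Marcus and Rosen \cite{MR}. All of these rest on the Markov property.

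Without the Markov property, one approach is Berman's method of moments \cite{Berman}, which was adapted to stable processes in \cite{Nolan,ARX}. It gives spatial H\"older exponents strictly below the critical one. It also gives the sharp time modulus of $\sup_xL_{s,t}(x)$, for Gaussian processes \cite{Xiao} and for certain continuous processes with moments of all orders \cite{SSV}. See also \cite{BN} for Besov regularity in time, and \cite{HTV} for Riesz potentials of occupation measures in high dimensions. A second approach, taken in \cite{HL}, is stochastic sewing. It has since been used for fractional Brownian motion in Besov spaces with general integrability index \cite{LeB}, and for Volterra It\^o processes in Fourier--Lebesgue spaces \cite{Friesen}. We are not aware of an endpoint result in space for non-Markovian Volterra processes with jumps.

Our approach is different from both. It rests on an exponential inequality which holds path by path after integration in space (Proposition~\ref{prop:path}). The inequality bounds each Paley--Littlewood block of $\mu$ in terms of the lower frequencies, so that it can be iterated over scales.

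\subsection{Main results}
The upper bounds use only one property of $z$, namely that for a deterministic function $\Phi$
\begin{equation}\label{eq:R}
\Big|\EE\Big[\int_s^te^{i\la\xi,z_r\ra}\dd r\,\Big|\,\cF_s\Big]\Big|\le\Phi(\xi)\quad\text{a.s.},\qquad 0\le s\le t\le T,\quad\xi\ne0.
\end{equation}
Condition \eqref{eq:LND} implies \eqref{eq:R} with $\Phi(\xi)=M|\xi|^{-\rho}$; see Section~\ref{sec:VL}. For $p\in[2,\infty]$ and $\frac1p+\frac1{p'}=1$, define
\begin{gather*}
\kappa_p=\min\Big\{\frac{\rho-d}2,\frac{\rho-d}{p'}\Big\},\qquad\gamma(\kappa,p)=1-\frac{\kappa+d/p'}\rho,\\
\fm_{\kappa,p}(h)=h^{\gamma(\kappa,p)}\big(\log(e+1/h)\big)^{1-\gamma(\kappa,p)},\qquad
\Pi_{j,p}=\begin{cases}\sqrt{p\wedge j},&\rho>d,\\(p\wedge j)\,j^{\frac12-\frac1p},&\rho=d,\\p\wedge j,&\rho<d.\end{cases}
\end{gather*}
When $\rho\ge d$ we have $\kappa_p=\kappa_*$ for every $p$. The blocks $\Delta_j$ and their partial sums $S_j$ are defined in Section~\ref{sec:besov}.

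\begin{thm}\label{thm:main}
Let $z$ be a progressively measurable process in $\RR^d$ satisfying \eqref{eq:R} with $\Phi(\xi)=M|\xi|^{-\rho}$, where $\rho>0$. In particular, $z$ may be any $(\alpha,\zeta)$-LND Volterra--L\'evy process, with $\rho=\alpha/\zeta$. There is a random variable $\Xi$, with $\EE e^{c\Xi}<\infty$ for some $c>0$, such that almost surely, for all $p\in[2,\infty]$ and $0\le s<t\le T$,
\begin{align}
\|\Delta_j\mu_{s,t}\|_{L^p}&\le\Xi\,\Pi_{j,p}\,2^{-j\kappa_p}\,\fm_{\kappa_p,p}(t-s),&&j\ge1,\label{eq:main1}\\
\|\mu_{s,t}\|_{B^\kappa_{p,1}}&\le C_{\kappa,p}\,\Xi\,\fm_{\kappa,p}(t-s),&&-d/p'<\kappa<\kappa_p.\label{eq:main2}
\end{align}
\end{thm}

No moments, path regularity or upper bounds on the increments of $z$ are assumed. In the range $\rho>d$ treated in \cite{HL}, the growth $\sqrt p$ is that of Ciesielski's Besov--Orlicz theorem for Brownian paths \cite{Cies}, and we obtain the following.

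\begin{cor}\label{cor:main}
If $\rho>d$, then almost surely $z$ has a bounded and jointly continuous local time $L$, with these properties.
\begin{itemize}[leftmargin=.35in]
\item[\rm(i)] $L\in\cC^\gamma([0,T];\cC^\kappa)$ for $0\le\kappa<\kappa_*$ and $0<\gamma<\gamma(\kappa,\infty)$.
\item[\rm(ii)] $L\in\cC^\gamma([0,T];B^\kappa_{p,\infty})$ for $2\le p<\infty$, $0\le\kappa\le\kappa_*$ and $0<\gamma<\gamma(\kappa,p)$.
\item[\rm(iii)] If $\kappa_*=n+\vartheta$ with $n$ an integer and $0<\vartheta<1$, then uniformly in $t,x,y$
\[
|\nabla^nL_t(x)-\nabla^nL_t(y)|\le C\,\Xi\,|x-y|^\vartheta\sqrt{\log(e+1/|x-y|)}.
\]
\end{itemize}
\end{cor}

The next theorem gives the converse bounds for \emph{exactly} LND processes (Definition~\ref{def:exact}). This class contains the fractional $\alpha$-stable processes for all $\alpha\in(0,2]$ and $H\in(0,1)$, with $\rho=1/H$.

\begin{thm}\label{thm:sharp}
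Let $z$ be an exactly $(\alpha,\zeta)$-LND Volterra--L\'evy process, and fix $t\in(0,T]$. Almost surely there are $c>0$ and $j_*$ such that the following hold for all $p\in[2,\infty]$ and $j\ge j_*$.
\begin{itemize}[leftmargin=.35in]
\item[\rm(i)] If $\rho>d$, then $\|\Delta_jL_t\|_{L^p}\ge c\,\sqrt{p\wedge j}\;2^{-j\kappa_*}$.
\item[\rm(ii)] If $\rho\le d$, then $\|\Delta_j\mu_{0,t}\|_{L^p}\ge c\,2^{-j\kappa_p}$. If $\rho<d$, then also $\|S_j\mu_{0,t}\|_{L^p}\ge c\,\Pi_{j,p}2^{-j\kappa_p}$.
\item[\rm(iii)] For every $\kappa\in\RR$,
\[
\liminf_{h\downarrow0}\ \sup_{0\le s\le T-h}\frac{\|\mu_{s,s+h}\|_{B^\kappa_{p,\infty}}}{\fm_{\kappa,p}(h)}>0.
\]
\end{itemize}
\end{thm}

For these processes, therefore, the upper limits on $\kappa$ and $\gamma$ in Corollary~\ref{cor:main}(i),(ii) are necessary as well as sufficient. Almost surely $L_t$ belongs neither to $H^{\kappa_*}$ nor to $\cC^{\kappa_*}$, and there is no square integrable local time when $\rho\le d$. The exponent $\kappa_p$ and the time modulus are optimal in all cases, and so is the factor $\Pi_{j,p}$ when $\rho\ne d$. We do not prove that $\Pi_{j,p}$ is optimal when $\rho=d$ and $p>2$, and we do not treat $p<2$.

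Joint continuity persists to within a logarithm of the critical value $\rho=d$.

\begin{thm}\label{thm:cont}
Let $z$ be progressively measurable and satisfy \eqref{eq:R}, where
\begin{equation}\label{eq:test}
\int_2^\infty\Big(\int_{|\xi|\ge u}\Phi(\xi)\dd\xi\Big)^{1/2}\frac{\dd u}{u\sqrt{\log u}}<\infty.
\end{equation}
Then almost surely $z$ has a bounded and jointly continuous local time.
\end{thm}

If $\Phi(\xi)\asymp|\xi|^{-d}(\log|\xi|)^{-\beta}$ for $|\xi|\ge2$, then \eqref{eq:test} reads $\beta>2$. This cannot be improved. A symmetric L\'evy process on $\RR$ satisfies \eqref{eq:R} with $\Phi=T\wedge\psi^{-1}$, and if $\psi(\xi)\asymp|\xi|(\log|\xi|)^\beta$ at infinity, then by Barlow's criterion \cite{Barlow} it has a jointly continuous local time only if $\beta>2$.

Finally, regularity in $L^p$ for $p>2$ enlarges the class of drifts for which the equation
\begin{equation}\label{eq:ode}
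x_t=x_0+\int_0^tb(x_r)\dd r+z_t
\end{equation}
can be solved pathwise. Solutions are understood as in \cite{HL}; the definition is recalled in Section~\ref{sec:ode}.

\begin{thm}\label{thm:ode}
In the setting of Theorem~\ref{thm:main}, the following holds on a single event of probability one. If $p\in[2,\infty]$ and $b\in B^\beta_{p',\infty}$ with
\[
\beta>\max\Big\{2-\kappa_p,\ 1+\frac d{p'}-\frac\rho2\Big\},
\]
then \eqref{eq:ode} has a unique solution for every $x_0\in\RR^d$.
\end{thm}

For $\rho>d$, the result of \cite{HL} combined with Besov embedding requires $\beta>2+\frac d{p'}-\frac\rho2$. We thus gain $\min\{1,\frac d2-\frac dp\}$ derivatives. For instance, when $d\ge2$ all finite measures are admissible drifts as soon as $\rho>2d+2$, instead of $\rho>2d+4$.

\subsection{Structure of the paper}
Section~\ref{sec:besov} collects the facts on Besov spaces that we need. Section~\ref{sec:VL} discusses the hypotheses and gives examples. Theorems~\ref{thm:main} and~\ref{thm:cont} are proved in Section~\ref{sec:upper}, Theorem~\ref{thm:sharp} in Section~\ref{sec:lower}, and Theorem~\ref{thm:ode} in Section~\ref{sec:ode}. The appendix contains an inequality of John--Nirenberg type.

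\subsection{Notation}
The filtration $(\cF_t)$ satisfies the usual conditions, and $\EE_s=\EE[\,\cdot\,|\cF_s]$. We abbreviate $\mu_t=\mu_{0,t}$ and $L_t=L_{0,t}$. The norm of $L^p(\RR^d)$ is $\|\cdot\|_p$, and $(f,g)=\int fg\dd x$. A prime on a process denotes its time derivative. The Fourier transform is $\hat f(\xi)=\int e^{-i\la\xi,x\ra}f(x)\dd x$. The letters $c,C$ denote positive deterministic constants and $c_\omega,C_\omega$ positive finite random ones; all may change from line to line.

\section{Occupation measures and Besov spaces}\label{sec:besov}

Fix a smooth, radial, radially non-increasing function $\chi$ which equals $1$ on $\{|\xi|\le1\}$ and $0$ on $\{|\xi|\ge2\}$. For $j\ge0$, let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$, and put $\Delta_j=S_{j+1}-S_j$ and $\Delta_{-1}=S_0$. For $j\ge0$ the symbol $\varphi_j$ of $\Delta_j$ takes values in $[0,1]$ and is supported in $\{2^j\le|\xi|\le2^{j+2}\}$. Its convolution kernel is $K_j=2^{jd}K_0(2^j\cdot)$. The norm of $B^\kappa_{p,q}$ is the $\ell^q$ norm of $(2^{j\kappa}\|\Delta_jf\|_p)_{j\ge-1}$, and $H^\kappa=B^\kappa_{2,2}$, $\cC^\kappa=B^\kappa_{\infty,\infty}$.

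Bernstein's inequality states that $\|f\|_q\le C2^{jd(1/p-1/q)}\|f\|_p$ when $p\le q$ and $\hat f$ is supported in $\{|\xi|\le2^{j+2}\}$, with $C$ independent of $p$ and $q$. For a finite positive measure $\mu$, Young's inequality gives
\begin{equation}\label{eq:trivial}
\|S_j\mu\|_p+\|\Delta_j\mu\|_p\le C\,2^{jd/p'}\mu(\RR^d).
\end{equation}

Let $w(x)=(1+|x|)^{-d-1}$ and $w_j=2^{jd}w(2^j\cdot)$. The kernels of $S_j$ and $\Delta_j$ are bounded in absolute value by $Cw_j$. The next lemma is where positivity of $\mu$ enters.

\begin{lem}\label{lem:dom}
If $\mu$ is a finite positive measure and $0\le i\le j$, then $w_i*\mu\le C\,w_i*|S_j\mu|$.
\end{lem}

\begin{proof}
Take a nonzero Schwartz function $f\ge0$ with $\hat f$ supported in the unit ball, and put $f_i=2^{id}f(2^i\cdot)$. Then $w_i*f_i\asymp w_i$ and $f_i*\mu=f_i*S_j\mu$. Hence $w_i*\mu\le Cw_i*f_i*S_j\mu\le Cw_i*|S_j\mu|$.
\end{proof}

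We measure exponential integrability by the even convex function $\cE(y)=\cosh y-1$. It satisfies
\begin{equation}\label{eq:E}
\cE(\theta y)\le\theta^2\cE(y)\quad(0\le\theta\le1),\qquad e^y-1\le y+2\cE(y).
\end{equation}
Since $|y|^p\le(Cp)^p\cE(y)$ for $2\le p<\infty$, we also have, for $\lambda>0$,
\begin{equation}\label{eq:Lp}
\|f\|_p\le\frac{Cp}\lambda\Big(\int\cE(\lambda f)\dd x\Big)^{1/p}.
\end{equation}

\section{Volterra--L\'evy processes and local non-determinism}\label{sec:VL}

Let $\scL$ be an $(\cF_t)$-L\'evy process in $\RR^d$ with $\EE e^{i\la\xi,\scL_t\ra}=e^{-t\psi(\xi)}$. Let $k$ be a real measurable kernel, with $k(t,u)=0$ for $u>t$, such that each $k(t,\cdot)$ is integrable with respect to $\scL$ in the sense of \cite{RR}. We always assume that \eqref{eq:z} has a progressively measurable version, and we work with that version. One exists if $z$ is continuous in probability, as is assumed in \cite{HL}.

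If $f$ is a finite sum of functions $k(r,\cdot)\xi$, then $\int_s^t\la f(u),\dd\scL_u\ra$ is $\cF_t$-measurable and independent of $\cF_s$, and
\begin{equation}\label{eq:chf}
\EE\exp\Big(i\int_s^t\la f(u),\dd\scL_u\ra\Big)=\exp\Big(-\int_s^t\psi(f(u))\dd u\Big).
\end{equation}
Thus \eqref{eq:LND} gives $|\EE_se^{i\la\xi,z_r\ra}|\le\exp(-c(r-s)^\zeta|\xi|^\alpha)$. Integrating over $r\ge s$ yields \eqref{eq:R} with $\Phi(\xi)=M|\xi|^{-\alpha/\zeta}$.

Condition \eqref{eq:LND} remains true when $\zeta$ is increased, so a converse to Theorem~\ref{thm:main} needs a hypothesis in the opposite direction.

\begin{defn}\label{def:exact}
The process \eqref{eq:z} is \emph{exactly $(\alpha,\zeta)$-LND} if $\psi$ is real, \eqref{eq:LND} holds, and there are $C,\delta>0$ such that for $0\le v\le r<r'\le T$ and $\xi\in\RR^d$
\begin{align}
\int_0^{r'}\psi\big((k(r',u)-k(r,u))\xi\big)\dd u&\le C(r'-r)^\zeta|\xi|^\alpha,\label{eq:U1}\\
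\int_0^{v}\psi\big((k(r',u)-k(r,u))\xi\big)\dd u&\le C(r'-r)^\zeta|\xi|^\alpha\Big(\frac{r'-r}{r'-v}\Big)^\delta.\label{eq:U2}
\end{align}
\end{defn}

\begin{ex}
Let $\psi$ be real with $\psi(\xi)\asymp|\xi|^\alpha$, where $\alpha\in(0,2]$. The following processes are exactly LND.
\begin{itemize}[leftmargin=.35in]
\item[(i)] The L\'evy process itself, with $\zeta=1$. The left side of \eqref{eq:U2} vanishes.
\item[(ii)] The fractional stable process, $k(t,u)=(t-u)^{H-1/\alpha}$ with $H\in(0,1)$. Here $\zeta=H\alpha$ and $\delta=\alpha-\zeta$. Indeed, with $h=r'-r$ we have $\int_r^{r'}k(r',u)^\alpha\dd u=h^\zeta/\zeta$ and
\[
\int_0^v|k(r',u)-k(r,u)|^\alpha\dd u\le h^\zeta\int_{\frac{r-v}h}^\infty\big|(1+y)^{H-\frac1\alpha}-y^{H-\frac1\alpha}\big|^\alpha\dd y\le Ch^\zeta\Big(\frac h{r'-v}\Big)^{\alpha-\zeta}.
\]
\item[(iii)] The Ornstein--Uhlenbeck process, $k(t,u)=e^{-(t-u)}$, when $\alpha>1$. Since $k$ is Lipschitz on $\{u\le t\}$, one can take $\zeta=1$ and $\delta=\alpha-1$.
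\end{itemize}
\end{ex}

\section{Regularity of the local time and the occupation measure}\label{sec:upper}

\subsection{An exponential inequality}
The first lemma is a self-normalized bound of the type studied in \cite{PKL}. Its proof, like that of Lemma~\ref{lem:corr}, corrects a functional by the conditional expectation of its future increment. This is the perturbed test function device of \cite{Kurtz}.

\begin{lem}\label{lem:exp}
Let $(g_r)_{r\le t}$ be real, bounded and progressively measurable. Put $F_r=\int_0^rg_u\dd u$ and $V_r=\int_0^r|g_u|\dd u$. Suppose that $|\EE_r[F_t-F_r]|\le a$ a.s.\ for each $r\le t$. Then for every $\lambda>0$, with $q=\lambda^2a$,
\[
\EE\big[\cE(\lambda F_t)e^{-2qV_t}\big]\le2q\,\EE V_t.
\]
\end{lem}

\begin{proof}
As $1-e^{-y}\le y$, it suffices to show $\EE[\cosh(\lambda F_t)e^{-2qV_t}]\le1$. If $\lambda a\ge\frac12$, this follows from $|F_t|\le V_t$. Otherwise put $Z_r=\exp(\lambda F_r-2qV_r)$. Differentiating $Z_r(1+\lambda(F_t-F_r))$ in $r$ gives
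\[
Z_t-1-\lambda F_t=\int_0^tZ_r\big[-2q|g_r|+\lambda(\lambda g_r-2q|g_r|)(F_t-F_r)\big]\dd r.
\]
The conditional expectation of the bracket given $\cF_r$ is at most $|g_r|(-2q+q+2q\lambda a)\le0$. Hence $\EE Z_t\le1+\lambda\EE F_t$. Average this with the same inequality for $-g$.
\end{proof}

Assume now \eqref{eq:R} and fix a horizon $t$. To a real even Schwartz function $K$ with compactly supported Fourier transform we attach the following random functions of $x\in\RR^d$:
\begin{equation}\label{eq:objects}
g_r=K(\cdot-z_r),\qquad F_r=K*\mu_r,\qquad V_r=|K|*\mu_r,\qquad R_r=\EE_r[F_t-F_r].
\end{equation}
Here $\EE_rF_t$ denotes the c\`adl\`ag version of this $L^2(\RR^d)$-valued martingale. Its values are band-limited, hence continuous functions. If $a\ge\|\hat K\Phi\|_1$ and $\tilde a\ge\|\hat K\Phi\|_2$, then Fourier inversion and Plancherel's theorem give
\begin{equation}\label{eq:a}
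\|\EE_r[F_u-F_r]\|_\infty\le a,\qquad\|\EE_r[F_u-F_r]\|_2\le\tilde a,\qquad r\le u.
\end{equation}
So Lemma~\ref{lem:exp} applies at each point $x$ and each horizon $r$. Integrating over $x$, we get
\begin{equation}\label{eq:mean}
\EE\int\cE(\lambda F_r)e^{-2\lambda^2aV_r}\dd x\le2\lambda^2a\,r\|K\|_1.
\end{equation}
When $\Phi(\xi)=M|\xi|^{-\rho}$ and $K=K_j$, we can take
\begin{equation}\label{eq:aj}
a=a_j:=C_02^{j(d-\rho)},\qquad\tilde a=2^{-jd/2}a_j,
\end{equation}
with $C_0\ge1$ depending only on $M,d,\rho$. The small ratio $\tilde a/a$ will let us remove the expectation from \eqref{eq:mean}, by means of the next lemma.

\begin{lem}\label{lem:corr}
Let $\Theta_r=\int_0^r\Theta'_u\dd u$, where $\Theta'$ is a bounded progressively measurable process in $L^2(\RR^d)$. Put $J_r=(\Theta_r,g_r)-(\Theta'_r,R_r)$. Then
\[
\EE\Big(\int_0^tJ_r\dd r\Big)^2\le2\tilde a\int_0^t\EE\big[|J_r|\,\|\Theta_r\|_2\big]\dd r.
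\]
\end{lem}

\begin{proof}
Integration by parts gives $(\Theta_r,F_t-F_r)=\int_r^t[(\Theta_u,g_u)-(\Theta'_u,F_t-F_u)]\dd u$. By the tower property, $(\Theta_r,R_r)=\EE_r\int_r^tJ_u\dd u$. The second moment in question is therefore $2\int_0^t\EE[J_r(\Theta_r,R_r)]\dd r$, and $\|R_r\|_2\le\tilde a$.
\end{proof}

\begin{prop}\label{prop:path}
Let $t\le1$, and suppose $\|K\|_1\le A$ and $\|K\|_\infty\le A2^{jd}$ for some $j\ge0$. Let $m\ge2$ be an integer, let $\eta>0$, and let $\lambda>0$ satisfy $2m\lambda a\le1$. Put $q=\lambda^2a$. Then
\begin{equation}\label{eq:path}
\int\cE(\lambda F_t/2)\dd x\le\eta+\int\big(e^{2mqV_t}-1\big)\dd x
\end{equation}
outside an event of probability at most $C_{A,m}\,\eta^{-2}(\tilde a/a)\,2^{jd/m}q^{3/2}(1+q)$.
\end{prop}

\begin{proof}
Put $U_r=\cosh(\lambda F_r)e^{-2mqV_r}$, $D_r=\sinh(\lambda F_r)e^{-2mqV_r}$ and $\Theta=\lambda D$. Then $|D|\le U\le1+|D|$, and
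\[
U'=\Theta g-2mq|g|U,\qquad|\Theta'|\le\lambda^2(1+2m\lambda a)|g|U\le2\lambda^2|g|U.
\]
In particular $|\Theta'R|\le2q|g|U$, so that $U'\le\Theta g-\Theta'R$. With $J$ as in Lemma~\ref{lem:corr}, this gives
\begin{equation}\label{eq:UJ}
\int(U_t-1)\dd x\le\int_0^tJ_r\dd r.
\end{equation}
Since $2q\le\lambda$, H\"older's inequality yields
\[
|J_r|\le2\lambda(|g_r|,U_r)\le2\lambda A2^{jd/m}(1+\|D_r\|_m).
\]
For $n\in\{2,m\}$ we have $|\sinh y|^n\le\cosh^ny-1\le\cE(ny)$, and hence $|D_r|^n\le\cE(n\lambda F_r)e^{-2n^2qV_r}$. By \eqref{eq:mean}, $\EE\|D_r\|_n^n\le2n^2Aq$. Lemma~\ref{lem:corr} and the Cauchy--Schwarz inequality now give
\[
\EE\Big(\int_0^tJ_r\dd r\Big)^2\le C\,\tilde a\lambda^22^{jd/m}(1+q)q^{1/2}.
\]
By Chebyshev's inequality, \eqref{eq:UJ} is at most $\eta$ outside an event of the stated probability. It remains to subtract $1$ from the inequality
\[
\cosh(\lambda F_t/2)\le\sqrt{\cosh(\lambda F_t)}\le\tfrac12U_t+\tfrac12e^{2mqV_t}
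\]
and integrate in $x$.
\end{proof}

\subsection{Regularity in space}
Define the seminorm
\[
\cN(f)=\sup_{j\ge1}\ \sup_{p\in[2,\infty]}\Pi_{j,p}^{-1}\,2^{j\kappa_p}\|\Delta_jf\|_p.
\]

\begin{prop}\label{prop:unit}
Let $t\le1$ and suppose that \eqref{eq:R} holds on $[0,t]$ with $\Phi(\xi)=M|\xi|^{-\rho}$. Then $\PP(\cN(\mu_t)>C_1)\le\frac14$, where $C_1$ depends only on $M,d,\rho$.
\end{prop}

\begin{proof}
By \eqref{eq:trivial} we need only consider $j\ge j_0$, for a constant $j_0\ge2$ of our choice. By Bernstein's inequality, $\|\Delta_jf\|_p\le C\|\Delta_jf\|_j$ for $p\ge j$, so we need only consider $2\le p\le j$.

\emph{The case $\rho>d$.} Let $v\ge1$ be a constant, to be fixed below. For $j\ge j_0$ and $n\in\{1,\dots,j\}$, apply Proposition~\ref{prop:path} with $K=K_j$, $m=4$, $\eta=1$ and $q=n/v$. We have $\lambda a_j\le\sqrt{ja_j}\to0$, and each exceptional event has probability at most $Cj^32^{-jd/4}$. Hence we can choose $j_0$, independently of $v$, so that the proposition applies and all these inequalities hold together with probability at least $\frac34$. We work on that event.

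Suppose that $\||K_j|*\mu_t\|_\infty\le v$ for some $j\ge j_0$. The right side of \eqref{eq:path} is then at most $1+8ne^{8n}\|K_0\|_1\le e^{Cn}$. Taking $n=\lceil p\rceil$ and using \eqref{eq:Lp}, we get
\begin{equation}\label{eq:block}
\|\Delta_j\mu_t\|_p\le C\sqrt{pva_j}\quad(2\le p\le j),\qquad\|\Delta_j\mu_t\|_\infty\le C\sqrt{jva_j}.
\end{equation}
Conversely, suppose that \eqref{eq:block} holds for all indices in $[j_0,j)$. Then Lemma~\ref{lem:dom} gives
\[
\||K_j|*\mu_t\|_\infty\le C\|S_j\mu_t\|_\infty\le C2^{j_0d}+C\sqrt v\sum_{i\ge1}\sqrt{ia_i}.
\]
The constants do not depend on $v$, so we can fix $v$ such that the right side is at most $v$. By induction, \eqref{eq:block} holds for all $j\ge j_0$.

\emph{The case $\rho\le d$.} For $j\ge1$ put
\[
\bar a_j=\sum_{i=0}^{j-1}a_i,\qquad I_j=\bar a_j\int\cE(\eps S_j\mu_t/\bar a_j)\dd x,
\]
where $\eps>0$ is a small constant. Each $I_j$ has a finite deterministic bound. Let $j\ge2$ and $l=\lfloor j/2\rfloor$. Since $(a_i)$ is non-decreasing, $\bar a_l\le\bar a_j/2$. Let $K$ be the kernel of $S_j-S_l$. Then $|K|\le C(w_l+w_j)$, and we can take
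\[
a=\bar a_j,\qquad\tilde a=\sum_{l\le i<j}2^{-id/2}a_i\le C\,\bar a_j^{1/2}2^{-j\rho/4}.
\]
Apply Proposition~\ref{prop:path} with $m=\lceil8d/\rho\rceil$, $\lambda=8\eps/\bar a_j$ and $\eta=q=64\eps^2/\bar a_j$. The exceptional probability is at most $C\eps^{-1}2^{-j\rho/8}$.

By Lemma~\ref{lem:dom}, $V_t$ is bounded by a constant times the convolution of $|S_j\mu_t|$ with a probability density. So \eqref{eq:path}, \eqref{eq:E} and Jensen's inequality give, for small $\eps$,
\begin{equation}\label{eq:absorb}
\int\cE(\lambda F_t/2)\dd x\le Cq+2\int\cE(CqS_j\mu_t)\dd x\le C\eps^2(1+I_j)/\bar a_j.
\end{equation}
Now $S_j\mu_t=S_l\mu_t+F_t$, and by convexity $\cE(x+y)\le\frac34\cE(4x/3)+\frac14\cE(4y)$. Using \eqref{eq:E} once more,
\[
I_j\le\frac{4\bar a_l}{3\bar a_j}I_l+C\eps^2(1+I_j)\le\frac23I_l+\frac16(1+I_j),
\]
once $\eps$ is fixed small enough. Thus $I_j\le\frac45I_l+\frac15$. If $j_0$ is large, then with probability at least $\frac78$ this holds for all $j\ge j_0$, and hence $\sup_jI_j\le C$. By \eqref{eq:Lp},
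\[
\|S_j\mu_t\|_p\le Cp\,\bar a_j^{1/p'}.
\]
If $\rho<d$, then $\bar a_{j+1}\le Ca_j$ and the proof is complete.

If $\rho=d$, then $a_j=C_0$ and $\bar a_j=C_0j$. Apply Proposition~\ref{prop:path} again, with $K=K_j$, $m=4$ and $\eta=q=\eps'/j$ for a small constant $\eps'$. The exceptional probability is at most $Cj^{1/2}2^{-jd/4}$. The first inequality in \eqref{eq:absorb} holds for the same reason as before, and its right side is at most $C(1+I_j)/j$ if $\eps'$ is small. Since $\lambda\asymp j^{-1/2}$, \eqref{eq:Lp} gives $\|\Delta_j\mu_t\|_p\le Cp\,j^{1/2-1/p}$. Enlarging $j_0$ keeps the total exceptional probability below $\frac14$.
\end{proof}

\subsection{Regularity in time}
Put $\Lambda(h)=(h^{-1}\log(e+1/h))^{1/\rho}$, so that
\[
\fm_{\kappa,p}(h)=h\,\Lambda(h)^{\kappa+d/p'}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge1$ let $\tau_n=2^{-n\rho}$. For each integer $i\ge0$ with $i\tau_n<T$, consider
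\[
\tilde z_r=2^nz_{(i+r)\tau_n},\qquad0\le r\le\tau:=1\wedge(T/\tau_n-i),
\]
with the filtration $\tilde\cF_r=\cF_{(i+r)\tau_n}$. This process satisfies \eqref{eq:R} with the same function $M|\xi|^{-\rho}$. Its occupation measure $\tilde\mu$ is related to $\mu$ by
\begin{equation}\label{eq:scale}
\|\Delta_{j+n}\,\mu_{(i+r)\tau_n,(i+u)\tau_n}\|_p=\tau_n2^{nd/p'}\|\Delta_j\tilde\mu_{r,u}\|_p,\qquad j\ge0.
\end{equation}
On $[r,\tau]$, condition \eqref{eq:R} survives conditioning on any event of $\tilde\cF_r$ of positive probability. Proposition~\ref{prop:unit} therefore gives $\PP(\cN(\tilde\mu_{r,\tau})>C_1|\tilde\cF_r)\le\frac14$.

Put $N_{n,i}=\sup_{r\le u\le\tau}\cN(\tilde\mu_{r,u})$, and $N_{n,i}=0$ if $i\tau_n\ge T$. Restrict the supremum defining $\cN$ to $j\le j_1$, which makes $\cN(\tilde\mu_{r,u})$ at most a constant times $|u-r|$. Apply Lemma~\ref{lem:JN} and let $j_1\to\infty$. We find $c>0$ such that
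\[
\EE\big[e^{cN_{n,i}}\,\big|\,\cF_{i\tau_n}\big]\le e\qquad\text{for all }n,i.
\]
Since $N_{n,i}$ is $\cF_{(i+1)\tau_n\wedge T}$-measurable, successive conditioning shows that the variable
\[
\Xi_0=1+\sup_{n\ge1}\ \sup_{i\ge0}\ \frac1n\sum_{l=i}^{i+n}N_{n,l}
\]
satisfies $\PP(\Xi_0>1+y)\le\sum_{n\ge1}(T2^{n\rho}+1)e^{n+1-cny}$. So $\Xi_0$ has an exponential moment.

Let $h=t-s\le2^{-\rho}$, and let $n$ be the largest integer with $n\tau_n\ge h$. Then $n\tau_n\asymp h$ and $2^n\asymp\Lambda(h)$. The interval $[s,t]$ is covered by $n+1$ consecutive intervals $[l\tau_n,(l+1)\tau_n]$. By \eqref{eq:scale} for $j>n$, and by \eqref{eq:trivial} for $j\le n$,
\[
\|\Delta_j\mu_{s,t}\|_p\le\begin{cases}C\,\Xi_0\,h\,2^{nd/p'}\,\Pi_{j-n,p}\,2^{-(j-n)\kappa_p},&j>n,\\C\,h\,2^{jd/p'},&j\le n,\end{cases}
\]
with $C$ independent of $p$. The factor $\Pi_{j,p}\ge1$ is non-decreasing in $j$, and $\kappa_p+d/p'>0$. This gives \eqref{eq:main1} with $\Xi=C\Xi_0$.

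If $-d/p'<\kappa<\kappa_p$, multiply by $2^{j\kappa}$ and sum over $j$. Both parts of the sum are at most $C_{\kappa,p}\Xi_0h2^{n(\kappa+d/p')}$, which is \eqref{eq:main2}. Intervals longer than $2^{-\rho}$ are divided into a bounded number of equal pieces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Each $\Delta_j\mu_t(x)$ is jointly continuous, and $\sup_t\|\Delta_j\mu_t\|_\infty\le C\Xi\sqrt j\,2^{-j\kappa_*}$ for $j\ge1$. So $L_t=\sum_j\Delta_j\mu_t$ converges uniformly and is the density of $\mu_t$. Parts (i) and (ii) follow from \eqref{eq:main1}, \eqref{eq:main2} and \eqref{eq:trivial}. For (iii), sum the bounds
\[
|\nabla^n\Delta_jL_t(x)-\nabla^n\Delta_jL_t(y)|\le C\Xi\sqrt{j+2}\;2^{-j\vartheta}\min\{1,2^j|x-y|\}.\qedhere
\]
\end{proof}

\subsection{Joint continuity near the critical index}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
We may assume $\Phi>0$. For $n\ge1$ let $j=2^n$, let $K$ be the kernel of $S_{2j}-S_j$, and take $a=a(n)=\int_{|\xi|\ge2^j}\Phi$. By monotonicity of the inner integral, \eqref{eq:test} implies $\sum_n\sqrt{2^na(n)}<\infty$.

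Consider the times $t\in T2^{-4jd}\ZZ\cap[0,T]$ and the integers $1\le v\le2^{3jd}$, and define $\lambda$ by $\lambda^2a=j/v$. By \eqref{eq:mean}, Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $n$ and all such $t$ and $v$,
\[
\int\cE(\lambda F_t)e^{-2jV_t/v}\dd x\le2^{8jd}.
\]
As $\|V_T\|_\infty\le C2^{2jd}$, we may take $v=\lceil\|V_T\|_\infty\rceil$. Then $\int\cE(\lambda F_t)\dd x\le e^{Cj}$, so Bernstein's inequality and \eqref{eq:Lp} give $\|F_t\|_\infty\le C\|F_t\|_j\le C\sqrt{jav}$. Between consecutive grid times, $F$ changes by at most $C2^{-2jd}$ in the uniform norm.

Put $u_n=1+\|S_{2^n}\mu_T\|_\infty$. By Lemma~\ref{lem:dom}, $v\le Cu_{n+1}$. Hence there is a summable sequence $(\eps_n)$ such that, for large $n$,
\[
\sup_{t\le T}\|S_{2^{n+1}}\mu_t-S_{2^n}\mu_t\|_\infty\le\eps_nu_{n+1}.
\]
Taking $t=T$ gives $u_{n+1}\le u_n/(1-\eps_n)$, so $(u_n)$ is bounded. Therefore $S_{2^n}\mu_t(x)$ converges uniformly in $(t,x)$, and the limit is the required density.
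\end{proof}

\section{Optimality}\label{sec:lower}

In this section $z$ is exactly $(\alpha,\zeta)$-LND and $t\in(0,T]$ is fixed; constants may depend on $t$. We use the objects \eqref{eq:objects} with $K=K_j$, together with
\[
Q_r=\int_0^rg_uR_u\dd u,\qquad\text{so that}\quad|Q_r|\le a_jV_r.
\]
The function $2Q$ plays the role of a quadratic variation for $F$.

We begin with three observations. First, since $\psi$ is real, it is even and nonnegative. The L\'evy--Khintchine formula and the inequality $1-\cos x\cos y\le(1-\cos x)+(1-\cos y)$ give
\begin{equation}\label{eq:psi}
\tfrac12\big(\psi(\xi+\eta)+\psi(\xi-\eta)\big)\le\psi(\xi)+\psi(\eta).
\end{equation}

Second, put $\ell=2^{-j\rho/2}$ and $r_-=(r-\ell)\vee0$. For $r\le r'$ write
\[
z_{r'}-z_r=Y_{r,r'}+W_{r,r'},\qquad Y_{r,r'}=\int_0^{r_-}(k(r',u)-k(r,u))\dd\scL_u.
\]
Then $Y_{r,r'}$ is $\cF_{r_-}$-measurable and the process $W_{r,\cdot}$ is independent of $\cF_{r_-}$. By \eqref{eq:U1} this process is continuous in probability, and we take a measurable version. By \eqref{eq:U2},
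\begin{equation}\label{eq:Y}
\EE\big[1-\cos\la\xi,Y_{r,r'}\ra\big]\le C(r'-r)^\zeta|\xi|^\alpha\big((r'-r)/\ell\big)^\delta.
\end{equation}

Third, let $X$ be a measurable process such that $|X_r|\le1$ and $X_r$ is $\cF_{(r+\ell)\wedge T}$-measurable. The variables $X_r-\EE_{r_-}X_r$ are orthogonal at times more than $2\ell$ apart. Hence
\begin{equation}\label{eq:orth}
\EE\Big(\int_0^u(X_r-\EE_{r_-}X_r)\dd r\Big)^2\le C\ell,\qquad u\le t.
\end{equation}

\subsection{Lower bounds in space}

\begin{lem}\label{lem:Q}
There is $c_1>0$ such that almost surely $\int Q_t\dd x\ge c_1a_j$ for all large $j$.
\end{lem}

\begin{proof}
We have $\int Q_t\dd x=\int_0^tG_r\dd r$, where $G_r=(g_r,R_r)$ and $|G_r|\le Ca_j$. By Plancherel's theorem,
\[
\EE_{r_-}G_r=(2\pi)^{-d}\int_r^t\!\int\varphi_j(\xi)^2\cos\la\xi,Y_{r,r'}\ra\;\EE e^{i\la\xi,W_{r,r'}\ra}\dd\xi\dd r'.
\]
By \eqref{eq:chf}, \eqref{eq:LND} and \eqref{eq:U1}, the last factor lies between $e^{-C(r'-r)^\zeta|\xi|^\alpha}$ and $e^{-c(r'-r)^\zeta|\xi|^\alpha}$. If the cosine is replaced by $1$, the expression is therefore nonnegative, and it is at least $ca_j$ when $r\le t-2^{-j\rho}$.

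By \eqref{eq:Y}, this replacement makes an error whose mean absolute value is at most $Ca_j(2^{-j\rho}/\ell)^\delta=Ca_j\ell^\delta$. By \eqref{eq:orth}, $\int_0^t(G_r-\EE_{r_-}G_r)\dd r$ has mean absolute value at most $Ca_j\ell^{1/2}$. Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\begin{lem}\label{lem:osc}
If $\rho>d$, then almost surely
\[
a_j^{-1}\sup_{|x-y|\le\sqrt d/j}|Q_t(x)-Q_t(y)|\longrightarrow0\qquad\text{as }j\to\infty.
\]
\end{lem}

\begin{proof}
Let $s\le r\le r'$. By \eqref{eq:chf}, $|\EE_s\exp(i\la\eta,z_r\ra+i\la\xi,z_{r'}-z_r\ra)|=e^{-\Psi}$, where
\[
\Psi=\int_s^{r'}\psi\big(k(r,u)\eta+(k(r',u)-k(r,u))\xi\big)\dd u.
\]
Restricting the integral to $[r,r']$ gives $\Psi\ge c(r'-r)^\zeta|\xi|^\alpha$. By \eqref{eq:LND}, \eqref{eq:psi} and \eqref{eq:U1},
\[
c(r-s)^\zeta|\eta|^\alpha\le\int_s^r\psi(k(r,u)\eta)\dd u\le2\Psi+C(r'-r)^\zeta|\xi|^\alpha\le C\Psi.
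\]
Write the Fourier transform of $g_rg_{r'}$ as a convolution. For $n\ge0$ we obtain
\[
\big|\EE_s\Delta_n(g_rg_{r'})(x)\big|\le\iint\varphi_n(\eta)\varphi_j(\xi)\,e^{-c(r-s)^\zeta|\eta|^\alpha-c(r'-r)^\zeta|\xi|^\alpha}\dd\xi\dd\eta.
\]
Integrating over $s\le r\le r'\le t$ gives
\[
\Big|\EE_s\int_s^t\Delta_n(g_rR_r)(x)\dd r\Big|\le Ca_na_j.
\]

So Lemma~\ref{lem:exp} applies to the process $a_j^{-1}\Delta_n(g_rR_r)(x)$, with $a=Ca_n$. The time integral of the absolute value of this process is at most $|K_n|*V_t(x)$. Taking $\lambda=a_n^{-1/2}$ and integrating in $x$,
\[
\EE\int\cE\big(a_n^{-1/2}a_j^{-1}\Delta_nQ_t\big)\exp\big(-C|K_n|*V_t\big)\dd x\le C.
\]
Sum these bounds with the weights $(n+1)^{-2}j^{-2}$. Since $|K_n|*V_t\le C\|L_t\|_\infty$, \eqref{eq:Lp} shows that almost surely, for all $n\ge0$, $j\ge1$ and $2\le p<\infty$,
\[
\|\Delta_nQ_t\|_p\le C_\omega\,p\,a_j2^{-n\kappa_*}\big((n+1)j\big)^{2/p}.
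\]
Let $\vartheta=\frac12\min\{1,\kappa_*\}$, and fix $p$ with $\max\{d,2\}/p<\vartheta$. Bernstein's inequality and the bound $\|Q_t\|_\infty\le C_\omega a_j$ give $\|Q_t\|_{\cC^\vartheta}\le C_\omega a_jj^{2/p}$. The quantity in the statement is thus at most $C_\omega j^{2/p-\vartheta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
By a cell we mean a cube of the grid $j^{-1}\ZZ^d$ contained in $[-j,j]^d$.

\emph{Step 1: $Q_t$ is large on many cells.} The measures $V_t\dd x=(|K_j|*\mu_t)\dd x$ are tight uniformly in $j$, and $|Q_t|\le a_jV_t\le C_\omega a_j$. By Lemma~\ref{lem:Q} there is a random ball, not depending on $j$, over which $Q_t$ has integral at least $c_1a_j/2$ for all large $j$. Hence $Q_t\ge c_\omega a_j$ on a subset of this ball of measure at least $c_\omega$. Let $E$ be the union of the cells that meet this subset. By Lemma~\ref{lem:osc} there is a random $c_2>0$ such that, for large $j$,
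\begin{equation}\label{eq:setE}
c_\omega\le|E|\le C_\omega,\qquad Q_t\ge c_2a_j\ \text{ on }E.
\end{equation}

\emph{Step 2: an exponential bound on each cell.} Let $q\in\{1,\dots,j\}$ and $\lambda=\sqrt{q/a_j}$. Put
\[
U_r=\cosh(\lambda F_r)e^{-\lambda^2Q_r},\qquad D_r=\sinh(\lambda F_r)e^{-\lambda^2Q_r}.
\]
Direct differentiation gives
\begin{equation}\label{eq:ident}
U'=\lambda Dg-\lambda D'R-\lambda^3gR^2D.
\end{equation}
Let $\eps=\min\{\frac18,\frac{\kappa_*}2\}$ and $\sigma=t\wedge\inf\{r:\|U_r\|_\infty\ge2^{\eps j}\}$. For a cell $B$, apply Lemma~\ref{lem:corr} to $\Theta_r=\lambda\mathbf 1_BD_{r\wedge\sigma}$. For large $j$ we have $\lambda a_j\le1$, so that $|J_r|+\|\Theta_r\|_2\le C\lambda2^{\eps j}$. By \eqref{eq:aj},
\[
\EE\Big(\int_0^tJ_r\dd r\Big)^2\le Cq\,2^{2\eps j-jd/2}\le Cj\,2^{-jd/4}.
\]
The number of pairs $(q,B)$ is polynomial in $j$, and $|B|=j^{-d}$. Hence, almost surely for large $j$, we have $|\int_0^tJ_r\dd r|\le|B|/4$ for all of them. The integral of the last term of \eqref{eq:ident} over $[0,\sigma]\times B$ is at most $Cj^{3/2}a_j^{1/2}2^{\eps j}\le|B|/4$ in absolute value. Therefore
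\begin{equation}\label{eq:cell}
\int_BU_t\dd x\ge|B|/2\qquad\text{whenever }\sigma=t.
\end{equation}
By Theorem~\ref{thm:main}, $\sup_r\|U_r\|_\infty\le\exp(C_\omega\sqrt{qj}+C_\omega q)$. So there is a random $c_3\in(0,1)$ such that $\sigma=t$ for all $q\le c_3j$.

\emph{Step 3: conclusion.} Let $q\le c_3j$. By \eqref{eq:setE} and \eqref{eq:cell},
\[
\int_E\cosh(\lambda F_t)\dd x\ge\tfrac12|E|\,e^{c_2q}.
\]
Theorem~\ref{thm:main} gives $\|F_t\|_{2n}\le C_\omega\sqrt{na_j}$ for all $n\ge1$. Expanding in a power series,
\[
\int_E\cosh^2(\lambda F_t)\dd x\le|E|+\int\cE(2\lambda F_t)\dd x\le e^{C_\omega q}.
\]
Let $E'$ be the subset of $E$ where $\cosh(\lambda F_t)\ge\frac14e^{c_2q}$. Then $\int_{E'}\cosh(\lambda F_t)\dd x\ge|E|/4$, and the Cauchy--Schwarz inequality gives $|E'|\ge e^{-C_\omega q}$. If $q\ge q_0:=\lceil(2\log4)/c_2\rceil$, then $\lambda|F_t|\ge c_2q/2$ on $E'$. Thus
\[
\|F_t\|_p\ge\tfrac12c_2\sqrt{qa_j}\;e^{-C_\omega q/p},\qquad q_0\le q\le c_3j.
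\]
Taking $q=\max\{q_0,\lfloor p\wedge c_3j\rfloor\}$ proves (i).
\end{proof}

\subsection{Slow intervals}
The remaining lower bounds come from intervals on which $z$ moves unusually little. Let $\phi(x)=e^{-|x|^2/2}$. For an integer $m\ge1$ put
\[
h=m2^{-j\rho},\qquad X_s=\frac1h\int_s^{s+h}\phi\big(2^j(z_r-z_s)\big)\dd r\in[0,1].
\]
Since $w\ge c\phi$, we have
\begin{equation}\label{eq:wX}
w_j*\mu_{s,s+h}(z_s)\ge c\,2^{jd}h\,X_s.
\end{equation}

\begin{lem}\label{lem:slow}
There are constants $c_4,\eps\in(0,1)$ such that almost surely, for all large $j$ and all $1\le m\le\eps j$,
\[
\frac2t\int_0^{t/2}X_s^m\dd s\ge\frac12c_4^m.
\]
\end{lem}

\begin{proof}
Let $m\le j$, and let $j$ be so large that $h\le\min\{\ell,t/2\}$. Define $\tilde X_s$ like $X_s$, with $W_{s,r}$ in place of $z_r-z_s$. We first show that $\EE\tilde X_s^m\ge c_4^m$.

Let $r_0=s$, and let $r_l$ lie in the $l$-th of the $m$ equal subintervals of $[s,s+h]$. Write each factor $\phi$ as a Gaussian Fourier integral and sum by parts. With $\xi_{m+1}=0$, this gives
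\[
\EE\prod_{l=1}^m\phi(2^jW_{s,r_l})=(2\pi)^{-md/2}\int_{\RR^{md}}e^{-\frac12\sum_l|\xi_l-\xi_{l+1}|^2}e^{-\Psi(\xi)}\dd\xi,
\]
where
\[
\Psi(\xi)=\int_{s_-}^{s+h}\psi\Big(2^j\sum_{l=1}^m\big(k(r_l,u)-k(r_{l-1},u)\big)\xi_l\Big)\dd u.
\]
Restrict the integral to $[-1,1]^{md}$, where the Gaussian factor is at least $c^m$. This cube is invariant under each sign change $\xi_l\mapsto-\xi_l$. So repeated use of \eqref{eq:psi}, followed by \eqref{eq:U1}, bounds the average of $\Psi$ over the cube by $C\sum_l(r_l-r_{l-1})^\zeta2^{j\alpha}\le Cm$. By Jensen's inequality the expectation is at least $c^m$. Integrating over such $r_1,\dots,r_m$ and their permutations gives $\EE\tilde X_s^m\ge m!\,m^{-m}c^m\ge c_4^m$.

Next, $|\phi(x+y)-\phi(x)|\le C\sqrt{1-\phi(y)}$. Integrating \eqref{eq:Y} against a Gaussian density gives $\EE[1-\phi(2^jY_{s,r})]\le Cm^\zeta(h/\ell)^\delta$ for $r\le s+h$. Hence $\EE|X_s^m-\tilde X_s^m|\le Cj^C\ell^{\delta/2}$. Since $\tilde X_s$ is independent of $\cF_{s_-}$, the same bound holds for $\EE(c_4^m-\EE_{s_-}X_s^m)_+$. Together with \eqref{eq:orth}, this gives $c_5>0$ such that
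\[
\EE\Big(c_4^m-\frac2t\int_0^{t/2}X_s^m\dd s\Big)_+\le C2^{-c_5j}.
\]
Choose $\eps$ with $c_4^\eps\ge2^{-c_5/2}$, and apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii) and (iii)]
Let $\rho\le d$. Apply Lemma~\ref{lem:corr} with $\Theta=F$, so that
\[
\int_0^tJ_r\dd r=\tfrac12\|F_t\|_2^2-\int Q_t\dd x.
\]
By Theorem~\ref{thm:main}, $\|F_r\|_2\le C\Xi a_j^{1/2}$ and $|J_r|\le C(\|F_r\|_\infty+a_j)\le C\Xi j^{3/2}a_j\log(e+1/r)$. The second moment of $\int_0^tJ_r\dd r$ is thus at most $Cj^{3/2}a_j^22^{-j\rho/2}$. By the Borel--Cantelli lemma and Lemma~\ref{lem:Q}, $\|F_t\|_2^2\ge c_1a_j$ for large $j$. Since $\|F_t\|_1\le C$, H\"older's inequality gives $\|F_t\|_p\ge c\|F_t\|_2^{2/p'}\ge c2^{-j\kappa_p}$. This is the first claim of (ii).

For the second claim, let $p<\infty$ and $m=\lfloor(p-1)\wedge\eps j\rfloor$. The values of $w_j*\mu_t$ at points within distance $2^{-j}$ of each other are comparable. Using this fact, then \eqref{eq:wX}, and then Jensen's inequality and Lemma~\ref{lem:slow}, we obtain
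\begin{align*}
\|w_j*\mu_t\|_p^p&=\int_0^t\!\int w_j(x-z_s)\,(w_j*\mu_t)(x)^{p-1}\dd x\dd s\ge c^p\int_0^t(w_j*\mu_t)(z_s)^{p-1}\dd s\\
&\ge c^p(2^{jd}h)^{p-1}\int_0^{t/2}X_s^{p-1}\dd s\ge c^p\big(m2^{j(d-\rho)}\big)^{p-1}.
\end{align*}
Now $m^{1/p}\le2$ and $m\ge c(p\wedge j)$. By Lemma~\ref{lem:dom}, $\|S_j\mu_t\|_p\ge c(p\wedge j)2^{-j\kappa_p}$. The constant does not depend on $p$, so the case $p=\infty$ follows by letting $p\to\infty$.

For (iii), let $\rho$ be arbitrary and put $h_j=\lfloor\eps j\rfloor2^{-j\rho}$. Given a small $h$, choose $j$ with $h_j\le h<h_{j-1}$. Then $h\asymp h_j$ and $2^j\asymp\Lambda(h)$. By Lemma~\ref{lem:slow} with $m=\lfloor\eps j\rfloor$, there is $s\le t/2$ with $X_s\ge c_4/2$. By \eqref{eq:wX}, $w_j*\mu_{s,s+h}\ge ch2^{jd}$ on the ball of radius $2^{-j}$ about $z_s$. Lemma~\ref{lem:dom} then gives $\|S_j\mu_{s,s+h}\|_p\ge ch2^{jd/p'}$.

By \eqref{eq:trivial}, $\|S_{j-i_0}\mu_{s,s+h}\|_p$ is at most half of this lower bound if $i_0$ is a large enough constant. Hence $\|\Delta_i\mu_{s,s+h}\|_p\ge ch2^{jd/p'}$ for some $i\in[j-i_0,j)$. Consequently
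\[
\|\mu_{s,s+h}\|_{B^\kappa_{p,\infty}}\ge c_\kappa\,h\,2^{j(\kappa+d/p')}\asymp\fm_{\kappa,p}(h).\qedhere
\]
\end{proof}

\section{Regularization of ODEs}\label{sec:ode}

Fix a path for which \eqref{eq:main2} holds. Let $\bar\mu$ be the reflection of $\mu$ in the origin, and put
\[
\Gamma_{s,t}=b*\bar\mu_{s,t}=\sum_{|i-j|\le1}\Delta_ib*\Delta_j\bar\mu_{s,t}.
\]
As in \cite{CG,HL}, a solution of \eqref{eq:ode} is a path $x=\theta+z$, where $\theta$ is H\"older continuous of some order greater than $\frac12$ and
\begin{equation}\label{eq:young}
\theta_t=x_0+\lim\sum_i\Gamma_{t_i,t_{i+1}}(\theta_{t_i}),
\end{equation}
the limit being taken over partitions of $[0,t]$ with vanishing mesh.

We use the sewing lemma \cite[Lemma 4.2]{FH}. It says that if $|A_{s,t}-A_{s,u}-A_{u,t}|\le N|t-s|^{1+\eps}$ for $s\le u\le t$, then the Riemann sums of $A$ over $[s,t]$ converge to the increment of a path, and this increment differs from $A_{s,t}$ by at most $C_\eps N|t-s|^{1+\eps}$. The linearization used below goes back to \cite{CG}.

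\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Constants may depend on the path and on $b$. For $n\in\{0,1,2\}$, Young's convolution inequality gives
\[
\|\Gamma_{s,t}\|_{C^n_b}\le C\|b\|_{B^\beta_{p',\infty}}\|\mu_{s,t}\|_{B^{n-\beta}_{p,1}}.
\]
Since $n-\beta<\kappa_p$, \eqref{eq:main2} shows that $\|\Gamma_{s,t}\|_{C^n_b}\le C|t-s|^{\gamma_n}$ for any
\[
\gamma_n<\bar\gamma_n:=1-(n-\beta+d/p')_+/\rho.
\]
The hypothesis gives $\bar\gamma_1>\frac12$. It also gives $\bar\gamma_2>0$, because $\kappa_p+d/p'\le\rho$. Either $\bar\gamma_0=1$ or $\bar\gamma_0+\bar\gamma_2=2\bar\gamma_1$. In both cases we can arrange that
\[
\gamma_0\ge\gamma_1>\tfrac12,\qquad\gamma_0+\gamma_2>1.
\]

\emph{Existence.} Write $[\theta]$ for the $\gamma_1$-H\"older seminorm on an interval of length $\tau$. By the sewing lemma, the right side of \eqref{eq:young} has seminorm at most $C+C\tau^{\gamma_1}[\theta]$. For small $\tau$, not depending on $x_0$, it therefore maps the convex set $\{\theta_0=x_0,\ [\theta]\le2C\}$ into itself. This set is compact in the uniform norm. The map is continuous on it, because the Riemann sums converge uniformly there. Schauder's theorem gives a solution on $[0,\tau]$, and we iterate.

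\emph{Uniqueness.} By the sewing lemma, any solution satisfies $\theta_t-\theta_s=\Gamma_{s,t}(\theta_s)+O(|t-s|^{1+\eps})$ for some $\eps>0$. It is therefore $\gamma_0$-H\"older continuous. Let $\theta$ and $\theta+y$ be two solutions, and put
\[
A_{s,t}=\int_0^1\nabla\Gamma_{s,t}(\theta_s+vy_s)\dd v.
\]
Then $|A_{s,t}|\le C|t-s|^{\gamma_1}$ and $|A_{s,t}-A_{s,u}-A_{u,t}|\le C|t-s|^{\gamma_0+\gamma_2}$. Sewing $A$ produces a $\gamma_1$-H\"older matrix-valued path $B$ such that
\[
y_t-y_s=(B_t-B_s)y_s+O(|t-s|^{1+\eps})
\]
for some $\eps>0$. So $y$ solves the linear Young equation $\dd y=(\dd B)y$. On an interval of length $\tau$ at whose left end $y$ vanishes, the sewing lemma gives $[y]\le C\tau^{\gamma_1}[y]$. Taking $\tau$ small and iterating shows that $y=0$.
\end{proof}

\appendix

\section{A John--Nirenberg inequality}

The following lemma is a version of the classical stopping time argument; see \cite{LeJN} for related results.

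\begin{lem}\label{lem:JN}
Let $X$ be a random pseudo-metric on $[0,\tau]$ such that $X(s,t)$ is $\cF_{s\vee t}$-measurable and $X(s,t)\le N|t-s|$ for a constant $N$. Suppose that $\PP(X(s,\tau)>1|\cF_s)\le\frac14$ for all $s$. Then for every integer $n\ge1$,
\[
\PP\Big(\sup_{s,t}X(s,t)>6n\,\Big|\,\cF_0\Big)\le3^{-n}.
\]
\end{lem}

\begin{proof}
Take a finite grid of mesh at most $1/N$ that contains $0$ and $\tau$. The hypothesis extends to stopping times with values in the grid. Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first grid time after $\sigma_i$ with $X(\sigma_i,\sigma_{i+1})>2$, or $\infty$ if there is none.

If $\sigma_{i+1}<\infty$, then $X(\sigma_i,\tau)>1$ or $X(\sigma_{i+1},\tau)>1$. Hence, on $\{\sigma_i<\infty\}$, the probability $\pi=\PP(\sigma_{i+1}<\infty|\cF_{\sigma_i})$ satisfies $\pi\le\frac14+\frac14\pi$, that is, $\pi\le\frac13$. So $\PP(\sigma_n<\infty|\cF_0)\le3^{-n}$.

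Each completed step has $X(\sigma_i,\sigma_{i+1})\le3$, and after the last finite $\sigma_i$ we have $X(\sigma_i,t)\le3$ for all $t$. On $\{\sigma_n=\infty\}$ this gives $\sup_tX(0,t)\le3n$, and the claim follows from the triangle inequality.
\end{proof}

\end{document}
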